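\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Prop}{Proposition}
\newtheorem{Theo}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}

\newcommand{\til}{\tilde{x}_{2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hi}{\bar{\varepsilon}}
\newcommand{\lo}{\underline{\varepsilon}}

\begin{document}

\title{Selection of the Limiting Grazing Torus by Two Coupled Oscillators with Inelastic Impacts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two unforced, linearly coupled masses, one of which strikes a rigid stop inelastically. Valente, McClamroch and Mezi\'{c} found a positive measure set of orbits with infinitely many rebounds in a finite time, and asked which grazing torus, if any, an orbit approaches. For every irrational frequency ratio $\alpha$ we prove that each orbit that meets the stop converges to a single grazing torus or to a single hybrid periodic orbit. If $\alpha>2$, an open set of orbits goes through infinitely many separate sequences of infinitely many rebounds. Which tori can attract depends on the continued fraction of $\alpha$, and we find the stability threshold with its asymptotically exact constant. For almost every $\alpha$, the grazing torus of least energy is the only stable one. For a residual set of $\alpha$, almost every orbit that meets the stop with energy below an explicit level converges to that torus. This fails whenever $\alpha$ is badly approximable.
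\end{abstract}

\section{Introduction}

Impacts of low velocity govern much of the long time behavior of impact oscillators. Nordmark \cite{Nordmark} derived the square root map that describes them near a periodic orbit. Dankowicz et al.\ \cite{DPN} and Thota and Dankowicz \cite{Thota} carried the method over to quasiperiodic attractors. Pnueli and Rom-Kedar \cite{Pnueli} construct the return map near a tangent torus when impacts are elastic, and bound the band of near tangent motion for Diophantine and for resonant rotation numbers. Accumulating rebounds are analyzed by Budd and Dux \cite{Budd}, Chillingworth \cite{Chill} and Nordmark and Piiroinen \cite{NP}. Or and Ames \cite{OrAmes} give conditions for periodic orbits that contain such accumulations. For periodic orbits with a lasting contact in unforced linear systems, see Le Thi et al.\ \cite{LeThi} and Thorin et al.\ \cite{Thorin}. Ballard \cite{Ballard} proves existence and uniqueness for general analytic systems with unilateral constraints.

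This paper concerns the two mass system of Valente, McClamroch and Mezi\'{c} \cite{VMM}. They proved that a positive measure set of orbits has infinitely many rebounds in a finite time, and continued these orbits by a {\em reset}. They described hybrid periodic orbits, and stated without proof that the forward limit set consists of the orbits free of rebounds. In their simulations, orbits approach a one parameter family of {\em grazing tori}, the invariant tori that just touch the stop. They left open the question of which grazing torus, if any, is approached. We know of no later work that answers it.

We assume that the ratio $\alpha$ of the two natural frequencies is irrational. We show that an orbit that meets the stop always converges, either to one grazing torus or to one hybrid periodic orbit (Theorem \ref{conv}). For $\alpha>2$ the second possibility occurs on an open set, whose orbits have infinitely many resets (Theorem \ref{resets}). This strengthens the first theorem of \cite{VMM}, which produces one reset. Such orbits cannot be periodic as in \cite{OrAmes}, because every rebound loses energy.

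Our main results concern the choice of the torus. Label the grazing tori $T_\sigma$, $-1\le\sigma\le1$, by the ratio $\sigma$ of the spring forces on the two masses at the point of tangency. The torus $T_0$ has the least energy. Let $\eps$ be the coefficient of restitution, and let $\nu$ be the lower limit of $q|q\alpha-p|$ over fractions $p/q$ for which $p/q-\alpha$ has the sign of $\sigma$. Theorem \ref{threshold} shows that $T_\sigma$ loses stability at
\[
|\sigma|\sim\sqrt{\frac{1-\eps}{1+\eps}\,\nu}\qquad(\nu\to0).
\]
For almost every $\alpha$ one has $\nu=0$ on both sides, and $T_0$ is the only stable grazing torus. For a residual set of $\alpha$, almost every orbit that meets the stop with moderate energy converges to $T_0$, and so loses all the energy that the stop is able to remove (Theorem \ref{select}).

The mechanism is a resonance. Each rebound shifts the relative phase of the two modes in a direction fixed by the sign of $\sigma$. When $\alpha$ is very close to a fraction, that phase also drifts slowly. If the drift opposes the shift, the orbit is held at a small distance from the grazing tori and slides along them toward $T_0$.

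The paper has two parts. In {\em Modelling} we recall the system and reduce the motion near the grazing tori to a rule for moving an interval. In {\em The Dynamics of the System} we prove the four theorems. Section \ref{resetsec} is not used later, and a reader interested only in the tori can omit it.

\section{Modelling}

\subsection{The basic model}

Two unit masses are tied to walls by springs of constant $k>0$ and to each other by a spring of constant $k_{12}>0$. The state is $(x_1,v_1,x_2,v_2)$, and a stop at $s>0$ imposes $x_1\le s$. The spring forces are
\[
F_1=-(k+k_{12})x_1+k_{12}x_2,\qquad F_2=-(k+k_{12})x_2+k_{12}x_1 .
\]
At the stop, $F_1$ has the sign of $x_2-\til$, where $\til=(k+k_{12})s/k_{12}$. Also $F_2<0$ when $x_1\le s$ and $x_2\ge\til$. There are three types of motion.

\begin{enumerate}
\item {\em Coupled oscillator dynamics (COD).} Here $\dot x_j=v_j$ and $\dot v_j=F_j$.
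\item {\em Rebound.} At $x_1=s$, a velocity $v_1>0$ is replaced by $-\eps v_1$. The constant $\eps\in(0,1)$ is fixed throughout.
\item {\em Contact dynamics (CD).} While $x_1=s$, $v_1=0$ and $x_2>\til$, mass one stays at rest and $\dot v_2=F_2$. After a finite time it is released at a point $(s,0,\til,v_2)$ with $v_2<0$.
\end{enumerate}

We use the following facts from \cite[Section 2.3]{VMM}. If rebounds accumulate at a finite time, the state tends to a point $(s,0,x_2,v_2)$ with $x_2\ge\til$. A {\em reset} restarts the orbit from that point. A bounded time interval contains finitely many resets and CD segments, and every initial condition has a unique forward orbit. A {\em hybrid periodic orbit} consists of one COD segment and one CD segment, with no rebound.

Choose units in which $k=s=1$, so that energy is measured in units of $ks^2$. The natural frequencies are $1$ and $\alpha=\sqrt{1+2k_{12}}$, and $\til=(\alpha^2+1)/(\alpha^2-1)$. Put
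\[
z_1=I_1e^{i\theta_1}=\frac{x_1+x_2}{2}-i\,\frac{v_1+v_2}{2},\qquad
z_2=I_2e^{i\theta_2}=\frac{x_1-x_2}{2}-i\,\frac{v_1-v_2}{2\alpha}.
\]
Under COD the amplitudes $I=(I_1,I_2)$ are constant, $\dot\theta_1=1$ and $\dot\theta_2=\alpha$. The energy is $E=I_1^2+\alpha^2I_2^2$. A rebound with incoming speed $v$ lowers $E$ by $(1-\eps^2)v^2/2$ and acts by
\begin{equation}\label{kick}
z_1\mapsto z_1+i\,\frac{(1+\eps)v}{2},\qquad z_2\mapsto z_2+i\,\frac{(1+\eps)v}{2\alpha}.
\end{equation}
We label the tori $I=\mathrm{const}$ by
\[
\delta=I_1+I_2-1,\qquad \sigma=\frac{I_1-\alpha^2I_2}{I_1+\alpha^2I_2}.
\]
The grazing torus $T_\sigma$ is the one with $\delta=0$. At its point of tangency $\sigma=F_2/F_1$. Along $\delta=0$ we have $dE/dI_1=2(I_1-\alpha^2I_2)$. So $E(T_\sigma)$ decreases strictly from $\alpha^2$ to $\alpha^2/(1+\alpha^2)$ on $[-1,0]$, and increases strictly to $1$ on $[0,1]$.

Since $|x_j|\le I_1+I_2$, an orbit with $\delta<0$ never meets the stop. The amplitudes change only at the stop, so the set $\delta\ge0$ is forward invariant. At resets and during CD we have $I_1\ge(1+\til)/2>1$, and
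\begin{equation}\label{contact}
\delta\ge\til-1>0,\qquad E>1 .
\end{equation}
These bounds therefore hold all along a hybrid periodic orbit.

An orbit {\em converges} to a set if its distance from the set tends to zero. A torus is {\em stable} if orbits that start close enough to it remain in any prescribed neighborhood of it.

\subsection{The return map near the grazing tori}

In this section $\alpha$ may be rational. A {\em turn} is a stretch of orbit on which $\theta_1$ goes from $-\pi$ to $\pi$. The relative phase
\[
\psi=\frac{\theta_2-\alpha\theta_1}{2\pi}\pmod 1
\]
is constant under COD within a turn. It gains $\alpha$ when $\theta_1=\pi$ is relabelled $-\pi$. We take $\psi\in[-\frac12,\frac12)$, write a subscript $n$ for values at the start of turn $n$, and call $P$ the map from one turn to the next.

The next proposition is a discontinuity map of the kind used in \cite{Nordmark,DPN,Thota,Pnueli}. What matters for us is that all errors sit in the coefficients, so the rotation by $\alpha$ is exact.

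\begin{Prop}\label{normal}
Let $\alpha$ and $\sigma$ range over compact subsets of $(1,\infty)$ and $(-1,1)$, and let $\delta\ge0$ be small. There is a continuous function $r(\alpha,I)\ge0$, with $r^2$ comparable to $\delta$, such that the following holds.

If $|\psi_n|\ge r_n$, turn $n$ has no rebound, $r_{n+1}=r_n$ and $\psi_{n+1}\equiv\psi_n+\alpha$. We then set $u_n=0$. If $|\psi_n|<r_n$, it has exactly one rebound, and with $u_n=\sqrt{r_n^2-\psi_n^2}$,
\begin{equation}\label{rec}
\psi_{n+1}\equiv\psi_n+\gamma_nu_n+\alpha,\qquad
r_{n+1}^2=(\psi_n+\gamma_nu_n)^2+\eps_n^2u_n^2 .
\end{equation}
Here
\[
\gamma_n=\gamma(\sigma_n)+O(\delta_n),\qquad
\gamma(\sigma)=\frac{(1+\eps)\sigma}{\sqrt{1-\sigma^2}},\qquad
\eps_n=\eps+O(\delta_n).
\]
The amplitudes change by $O(u_nr_n)$, and the energy lost is comparable to $u_n^2$.

The map $P$ is injective, and continuous jointly in $\alpha$ and the state. It multiplies the measure $m=I_1I_2\,dI_1\,dI_2\,d\psi$ by $\eps^2$ where there is a rebound, and preserves it elsewhere.
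\end{Prop}

{\bf Proof:}
Put $a=I_1+\alpha^2I_2$ and $\phi=2\pi\psi$. With the stop removed, $x_1=I_1\cos\theta_1+I_2\cos(\phi+\alpha\theta_1)$ during a turn. Both amplitudes are bounded below, so $x_1\ge1$ forces $\theta_1$, $\theta_2$ and $\phi$ to be $O(\sqrt\delta)$ modulo $2\pi$. In that range $\ddot x_1=-a+O(\delta)$. Hence the times with $x_1\ge1$ form at most one interval.

For small $\phi$, let $H(\phi)$ be the local maximum of $x_1-1$ near $\theta_1=0$. It is smooth and even, with $H(0)=\delta$. Minimizing $I_1\theta_1^2+I_2(\phi+\alpha\theta_1)^2$ gives $H'(\phi)=-\phi\,(I_1I_2/a+O(\phi^2))$. Define $r$ by $H(2\pi r)=0$. Then $r^2$ is comparable to $\delta$, and the stop is reached with positive speed exactly when $|\psi|<r$. That speed satisfies
\begin{equation}\label{speed}
v^2=2\,(a+O(\delta))\,H(\phi)=4\pi^2I_1I_2\,(r^2-\psi^2)\,(1+O(\delta)).
\end{equation}
In (\ref{kick}) the quantities $v,\theta_1,\theta_2$ are all $O(\sqrt\delta)$. So each $I_j$ changes by $O(v\sqrt\delta)=O(ur)$, and $\psi$ changes by
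\[
\frac{(1+\eps)v}{4\pi}\left(\frac1{\alpha I_2}-\frac{\alpha}{I_1}+O(\delta)\right)=(\gamma(\sigma)+O(\delta))\,u .
\]
We used $1-\sigma^2=4\alpha^2I_1I_2/a^2$.

The new depth is $O(\delta)$, and the new state lies at the end of its own interval $x_1\ge1$. Thus there is no second rebound in the turn, and (\ref{speed}) holds for the new state with $\eps v$ in place of $v$. Comparing the two versions of (\ref{speed}) gives the formula for $r_{n+1}$.

The map $P$ is injective because COD and rebounds are invertible. It is continuous because $v\to0$ as $|\psi|\to r$. COD preserves volume, so it carries the flux through one transversal to the flux through the next. The flux through $\theta_1=\pi$ is a constant multiple of $m$. The flux through the stop is $|v_1|\,dv_1\,dx_2\,dv_2$, which a rebound multiplies by $\eps^2$. $\Box$
\\

The recursion is unchanged when $\psi,\gamma_n,\alpha$ all change sign. We therefore treat $\sigma>0$ only, where $\gamma_n>0$.

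It is convenient to let the rotation run undisturbed and to put the effect of the rebounds into a moving interval. Set $y_n=\psi_0+n\alpha$ and $\chi_n=-\sum_{i<n}\gamma_iu_i$, so that $\psi_n\equiv y_n-\chi_n$. The {\em window} is
\[
J_n=(L_n,R_n)=(\chi_n-r_n,\ \chi_n+r_n),\qquad W_n=R_n-L_n .
\]
A rebound occurs when some $y\equiv y_n \pmod 1$ lies in $J_n$. Let $b=y-L_n$ and $d=R_n-y$ be its distances to the two ends. Let $b',d'$ be the distances from the same point to the ends of $J_{n+1}$.

\begin{Lemma}\label{edges}
Let $\gamma_n\ge0$ and $0<\eps_n<1$. Put $\xi=\sqrt{d/b}$ and $g_n=\gamma_n^2/(1-\eps_n^2)$. Then $b'=\Lambda b$ and $d'=\eps_n^2d/\Lambda$, where
\[
-\xi^2\le\Lambda-1\le2\gamma_n\xi,\qquad 0<d-d'\le2\gamma_n\sqrt{bd}+b .
\]
If $\Lambda>1$, then $\Lambda\le1+g_n$, $\xi^2\le4g_n/(1-\eps_n^2)$ and $d'\le\eps_n^2d$.
\end{Lemma}

{\bf Proof:}
Since $u_n^2=bd$, equation (\ref{rec}) reads $b'd'=\eps_n^2bd$ and $b'-d'=b-d+2\gamma_n\sqrt{bd}$, with $b',d'>0$. Writing $b'=\Lambda b$ gives
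\[
\Lambda-1+\xi^2(1-\eps_n^2/\Lambda)=2\gamma_n\xi .
\]
The left side is negative for $\Lambda\le\eps_n^2$, so $0<1-\eps_n^2/\Lambda<1$. This gives the bounds on $\Lambda-1$ and on $d-d'=b(2\gamma_n\xi+1-\Lambda)$. If $\Lambda>1$, then $0<\Lambda-1\le2\gamma_n\xi-(1-\eps_n^2)\xi^2\le g_n$, and the rest follows. $\Box$
\\

So $R_n$ never moves to the right. We call a rebound {\em expanding} if $\Lambda>1$. Only expanding rebounds move $L_n$ to the left or lengthen the window.

Finally, let $p/q$ be a reduced fraction and $\beta=q\alpha-p$. The points of $y_n+\frac1q\mathbb{Z}$ are the {\em teeth} at turn $n$. Since $y_{n+1}=y_n+p/q+\beta/q$, we can regard each tooth as moving by $\beta/q$ per turn. A tooth is {\em active} when it is congruent to $y_n$ modulo $1$. Each tooth is active once every $q$ turns, and moves by $\beta$ between activations. A rebound occurs exactly when an active tooth is in the window.

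\section{The Dynamics of the System}

From here on $\alpha$ is irrational, except where a rational value is named.

\subsection{Convergence of every orbit}

\begin{Theo}\label{conv}
Every orbit with $\delta(0)\ge0$ converges to a single grazing torus or to a single hybrid periodic orbit.
\end{Theo}

The argument is of the LaSalle type, as suggested in \cite{VMM}. The lemma below supplies the invariance that it needs.

\begin{Lemma}\label{limit}
If $t_i\to\infty$, a subsequence of the shifted orbits ${\bf x}(t_i+\cdot)$ converges locally uniformly to an orbit that is defined for all real times and has no rebound.
\end{Lemma}

{\bf Proof:}
The state and the spring forces are bounded, and the squares of the impact speeds are summable. So at all times near $t_i$ at which $x_1=1$ we have $|v_1|\le\eta_i$, where $\eta_i\to0$. Comparing with the first and last such times between $t$ and $t'$ gives $|v_1(t)-v_1(t')|\le C|t-t'|+2\eta_i$. By the Arzel\`{a}--Ascoli argument a subsequence converges, and the limit has Lipschitz velocities.

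The limit satisfies $x_1\le1$ and $\dot v_2=F_2$. It satisfies $\dot v_1=F_1$ where $x_1<1$, and $\dot v_1\le F_1$ almost everywhere, because the stop only pushes to the left. On the set $x_1=1$ it has $v_1=0$. So $\dot v_1=0$ and $F_1\ge0$ almost everywhere on that set.

Hence the limit follows COD on any interval where $F_1<0$. On an interval where $F_1>0$, the function $x_1$ is convex. If the closure of that interval contains a time with $x_1=1$, then $x_1\equiv1$ there and the motion is CD.

It remains to consider a time $t_0$ with $x_1=1$ and $F_1=0$. If $v_2\ne0$, then $\dot F_1=k_{12}v_2\ne0$, and the orbit switches between COD and CD. If $v_2=0$, then $|\dot v_1|\le|F_1|$ gives $F_1=\frac12k_{12}F_2(t_0)(t-t_0)^2+o((t-t_0)^2)$. This is negative on both sides, so the motion is COD. $\Box$
\\

{\bf Proof of Theorem \ref{conv}:}
Let $E_\infty$ be the limit of the energy, and consider an orbit given by Lemma \ref{limit}. It has energy $E_\infty$ and $\delta\ge0$. If it has no CD segment, it is dense in a torus that lies in $x_1\le1$. That torus is grazing.

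If it has a CD segment, we argue as in \cite[Section 3.1]{VMM}. Every CD segment runs from $(1,0,\til,w)$ to $(1,0,\til,-w)$, where $w>0$ is determined by $E_\infty$. By (\ref{contact}) and density, COD cannot last forever from these points in either direction of time. So the orbit is hybrid periodic, and there is at most one such orbit of energy $E_\infty$.

At most two grazing tori have energy $E_\infty$. The original orbit therefore converges to the union of at most three disjoint compact sets. Its jumps tend to zero, so it converges to one of them. $\Box$

\subsection{An open set of orbits with infinitely many resets}\label{resetsec}

\begin{Theo}\label{resets}
For every irrational $\alpha>2$ there is a nonempty open set of initial conditions whose orbits have infinitely many resets and converge to a hybrid periodic orbit.
\end{Theo}

We parametrize the release points $(1,0,\til,-w)$ by $\tau=w/(1+\til)>0$. At such a point
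\[
z_1=\frac{\alpha^2(1+i\tau)}{\alpha^2-1},\qquad z_2=-\frac{1+i\alpha\tau}{\alpha^2-1}.
\]
The function $\Phi(\tau)=\alpha\arctan\tau-\arctan\alpha\tau$ increases strictly from $0$ to $(\alpha-1)\pi/2$. For irrational $\alpha>2$ we have $0<\alpha-\lfloor\alpha\rfloor<(\alpha-1)/2$. So there is a unique $\tau_h$ with
\begin{equation}\label{hyb}
\Phi(\tau_h)=\pi(\alpha-\lfloor\alpha\rfloor).
\end{equation}
Closing conditions of this type appear in \cite{VMM,LeThi}. Put $t_h=\pi-\arctan\tau_h$.

\begin{Lemma}\label{exist}
The release point $\tau_h$ lies on a hybrid periodic orbit ${\cal H}$. Its COD segment lasts $2t_h$ and has $x_1<1$ in its interior. For $\tau$ near $\tau_h$, the orbit from the release point $\tau$ has $x_1<1$ for $0<t\le t_h$.
\end{Lemma}

{\bf Proof:}
Under COD, $\ddot v_1+\alpha^2v_1=-(\alpha^2-1)I_1\sin(t+\arctan\tau)$, and $v_1=\dot v_1=0$ at release. Solving and integrating gives
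\[
x_1(t)-1=-\frac{\alpha^2-1}{\alpha^2}\,I_1\int_0^t\bigl(1-\cos\alpha(t-t')\bigr)\sin(t'+\arctan\tau)\,dt' .
\]
This is negative for $0<t\le\pi-\arctan\tau$. The last assertion follows by continuity. For $\tau=\tau_h$, equation (\ref{hyb}) says that $z_1$ and $z_2$ are both real at time $t_h$. The motion is then symmetric about $t_h$, and arrives at $(1,0,\til,w)$ at time $2t_h$. $\Box$
\\

Let ${\bf p}$ be the midpoint of the COD segment of ${\cal H}$. The segment ends in a cubic tangency with the stop. Rebounds near such a point are described in \cite{Budd,Chill}, and we need only the following estimate.

\begin{Lemma}\label{chatter}
An orbit that starts at a small distance $e>0$ from ${\bf p}$ enters CD at a time $t_h+O(e^{1/3})$, having lost energy $O(e^{4/3})$. If it rebounds at all before then, it enters CD through a reset.
\end{Lemma}

{\bf Proof:}
Write $y=1-x_1$. On ${\cal H}$ we have $y\ge c(t_h-t)^3$ for $0\le t\le t_h$. So for a large constant $M$, the perturbed orbit does not meet the stop before $t_0=t_h-Me^{1/3}$. At $t_0$,
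\begin{equation}\label{sizes}
y=O(e),\qquad v_1=O(e^{2/3}),\qquad F_1=O(e^{1/3}).
\end{equation}
The speed $|v_1|$ grows at a rate at most $|F_1|$, and rebounds reduce it. On any interval of length $O(e^{1/3})$ after $t_0$ it follows first that $\dot F_1=k_{12}w+O(e^{1/3})>0$, and then that (\ref{sizes}) persists.

Choose $t_1=t_0+O(e^{1/3})$ with $F_1(t_1)\ge e^{1/3}$. After $t_1$ consider $h=y+v_1^2/(2F_1)$. Between rebounds $\dot h=-v_1^2\dot F_1/(2F_1^2)\le0$, and a rebound multiplies $h$ by $\eps^2$. A flight that starts with the value $h$ lasts at most $2\sqrt{2h/F_1(t_1)}$. Since $h(t_1)=O(e)$, the flights after $t_1$ take a total time $O(e^{1/3})$, and the orbit is then in CD.

The quantity $Q=\frac12v_1^2+F_1y$ satisfies $\dot Q=\dot F_1y$ between rebounds. At a rebound it drops by the energy lost, and in CD it vanishes. The total loss is therefore $Q(t_0)+\int\dot F_1y\,dt=O(e^{4/3})$.

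After a rebound $v_1<0$, so mass one can return only once $F_1>0$. As $F_1$ is increasing, it returns with $v_1>0$. Thus every rebound is followed by another, and CD is reached through a reset. $\Box$
\\

{\bf Proof of Theorem \ref{resets}:}
Let $E_h$ be the energy of ${\cal H}$, and take a release point $\tau$ with energy $E$ slightly above $E_h$. At time $t_h$ its orbit is within $O(E-E_h)$ of ${\bf p}$. By Lemma \ref{chatter} it reaches the next release point with an energy
\[
f(E)\ge E-C(E-E_h)^{4/3}>E_h .
\]
It also rebounds on the way. Otherwise it would enter CD at a time $t$ near $2t_h$ with $z_j(t)=\overline{z_j(0)}$. Both $z_j(t/2)$ would be real, and by continuity of the phases $\tau$ would solve (\ref{hyb}). This is impossible for $\tau\ne\tau_h$. So the cycle contains a reset, and $E_h<f(E)<E$.

The same argument applies to every later cycle, so there are infinitely many resets. By (\ref{contact}) and Theorem \ref{conv} the orbit converges to a hybrid periodic orbit. We have just seen that none has energy slightly above $E_h$, so the limit is ${\cal H}$.

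Now take the open set of points ${\bf x}$ near ${\bf p}$ with $E({\bf x})-E_h>\frac12|\nabla E({\bf p})|\,|{\bf x}-{\bf p}|$. It is nonempty, and by Lemma \ref{chatter} each of its orbits reaches a release point with energy slightly above $E_h$. $\Box$

\subsection{Stability of the grazing tori}

Taking lower limits over reduced fractions with $q\to\infty$, define
\[
\nu_+=\liminf_{p/q>\alpha}q(p-q\alpha),\qquad
\nu_-=\liminf_{p/q<\alpha}q(q\alpha-p),
\]
and put
\[
g(\sigma)=\frac{\gamma(\sigma)^2}{1-\eps^2}=\frac{1+\eps}{1-\eps}\,\frac{\sigma^2}{1-\sigma^2}.
\]
Let $\alpha=[a_0;a_1,a_2,\dots]$. By the standard estimates for convergents \cite{Khinchin}, $\nu_+=0$ exactly when $a_2,a_4,\dots$ are unbounded, and $\nu_-=0$ exactly when $a_1,a_3,\dots$ are unbounded. By the Borel--Bernstein theorem \cite{Khinchin}, both vanish for almost every $\alpha$.

\begin{Theo}\label{threshold}
The torus $T_0$ is stable. For $0<|\sigma|<1$, let $\nu=\nu_+$ if $\sigma>0$ and $\nu=\nu_-$ if $\sigma<0$. For all $\lambda>1$ and $M>0$ there is $\eta_0=\eta_0(\eps,\lambda,M)>0$, independent of $\alpha$, such that:
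\begin{enumerate}
\item If $g(\sigma)<\min(\nu/\lambda,\eta_0)$, then $T_\sigma$ is stable.
\item If $\nu<\eta_0$ and $\lambda\nu<g(\sigma)<M$, then $T_\sigma$ is unstable.
\end{enumerate}
\end{Theo}

The proof rests on two lemmas about the recursion (\ref{rec}) with arbitrary coefficients $\gamma_n,\eps_n$. If the coefficients of a true orbit satisfy the hypotheses only up to some turn, we can replace the later ones by admissible values. The resulting bounds then hold for the true orbit up to and including that turn.

\begin{Lemma}[Contraction]\label{contract}
Given $\lambda>1$ and $\hi<1$, there are $c,g_0>0$ with the following property. Suppose that $\nu_+>0$ and that, for all $n$,
\[
\gamma_n\ge0,\qquad 0<\eps_n\le\hi,\qquad g_n\le g:=\min(g_0,\nu_+/\lambda).
\]
If $W_0>0$ is small enough, then $W_n\le2W_0$, $W_n\to0$ and $\sum_n\gamma_nu_n\le2W_0/c$.
\end{Lemma}

{\bf Proof:}
Put $W=W_0$, $\eta=(1-1/\lambda)/32$ and $c=(1-\hi^2)\eta/8$. The constant $g_0$ is taken small in terms of $\eta$ and $\hi$. Note that $\gamma_n\le\sqrt{g}$. Let $N\le\infty$ be the first turn with $W_N\le(1-c)W$. We claim that $N$ is finite and that
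\begin{equation}\label{epoch}
W_n\le(1+c)W,\qquad L_n\ge L_0-W/3\qquad(n\le N).
\end{equation}
The lemma follows by applying the claim repeatedly. Indeed, this gives $L_n\ge L_0-W_0/c$ for all $n$, and $\sum_{i<n}\gamma_iu_i=\chi_0-\chi_n\le\chi_0-L_n$.

We prove (\ref{epoch}) by induction on $n$, and consider only turns $n<N$. At these turns $L_n<L_0+cW$, because $R_n\le R_0$. By Lemma \ref{edges}, an expanding rebound has
\begin{equation}\label{expand}
d\le cb/2\le cW,\qquad \Lambda\le1+c/2,
\end{equation}
and it moves $L_n$ by at most $\min(gb,\,2\sqrt{gbd})$.

Call a rebound {\em deep} if $b,d\ge\eta W$. Then $u_n^2=bd\ge\eta r_n^2$, so (\ref{rec}) gives
\[
r_{n+1}^2\le(1+3\sqrt{g}-8c)\,r_n^2\le(1-7c)\,r_n^2 .
\]
Hence $W_{n+1}\le(1-c)W$. It is thus enough to show that (\ref{epoch}) holds until a deep rebound occurs, and that one does occur unless $N$ comes first.

By Dirichlet's theorem there is a reduced fraction $p/q$ with $q\le1/(\eta W)$ and $|\beta|\le\eta W$. We use its teeth. Note that $q\to\infty$ as $W\to0$.
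\\

{\em Case 1: at turn $0$ some tooth lies in $[L_0+3\eta W,R_0-3\eta W]$.}
This tooth is active within $q$ turns, having moved by at most $\eta W$. During those turns at most $2Wq+1\le2/\eta+1$ teeth meet $(L_0-cW,R_0)$, and each is active once. So $L_n$ moves left by at most $2gW(2/\eta+1)\le cW$. This gives (\ref{epoch}) and $R_n>R_0-2cW$. The rebound of our tooth is therefore deep.
\\

In the other cases $1/q>(1-6\eta)W$. Let $X$ and $Y$ be the consecutive teeth that lie to the left and to the right of that interval at turn $0$.
\\

{\em Case 2: $\beta>0$.}
The teeth to the right of $Y$ stay beyond $R_0$. The tooth $X$ moves right, and has a first activation within $\eta W$ of the midpoint of $J_0$. We show that $L_n\ge L_0-cW$ until then. As long as this holds, $R_n>R_0-2cW$, so by (\ref{expand}) only $Y$ can make expanding rebounds. The distance from $Y$ to $R_n$ never increases, and each such rebound multiplies it by at most $\hi^2$. Together they move $L_n$ by at most $4\sqrt{g}\,W/(1-\hi)\le cW$. This closes the induction, and the rebound of $X$ is deep.
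\\

{\em Case 3: $\beta<0$.}
For small $W$ we have $|\beta|\ge(1-\eta)\nu_+/q\ge(1-7\eta)\nu_+W$. Since $1/\lambda=1-32\eta$, this yields
\[
gW\le(1-16\eta)|\beta| .
\]
Let $Y_0,Y_1,\dots$ be the positions of $Y$ at its activations to the left of $R_0$. Then $Y_0\ge R_0-4\eta W$ and $Y_j=Y_0-j|\beta|$. We follow them up to $j^*=\lceil W/(4|\beta|)\rceil$, for which $Y_{j^*}\ge R_0-W/2$.

During this time the teeth to the right of $Y$ stay beyond $R_0$. The teeth to its left stay below $L_0+3\eta W$. By (\ref{epoch}) they are more than $W/2$ away from $R_n$. So again only $Y$ can make expanding rebounds.

Let $b_j$ be the signed distance from $L_n$ to $Y_j$ just before activation $j$. We have $b_0\le W$. If $b_j\le W$, that activation moves $L_n$ left by at most $gW$, and so
\[
b_{j+1}\le b_j+gW-|\beta|\le b_j-16\eta|\beta| .
\]
Hence $b_j\le W$ throughout. By (\ref{expand}), the window has length at most $(1+c)W$ after each expanding rebound. Also $L_n$ moves left by at most $j^*|\beta|\le W/3$ in all. This proves (\ref{epoch}). At activation $j^*$ we have $b\le W-4\eta W$, so $d=W_n-b\ge\eta W$. We also have $b\ge W/2-cW\ge\eta W$. This rebound is deep. $\Box$

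\begin{Lemma}[Trapping]\label{trap}
Given $\lambda>1$, $\Gamma>0$, $0<\lo\le\hi<1$ and $0<\mu<\mu'\le1$, the following holds for all small enough $\eta>0$. Let $p/q>\alpha$ be reduced, with $q\ge3$ and $\rho:=q(p-q\alpha)\le\eta$. Suppose that, for all $n$,
\[
\lo\le\eps_n\le\hi,\qquad \sqrt{\lambda\rho(1-\lo^2)/\mu}\le\gamma_n\le\Gamma .
\]
Suppose also that $W_0\ge\mu'/q$, and that $J_0\subset[X-\eta/q,\,Y+\eta/q]$ for two consecutive teeth $X<Y$. Then $\mu/q\le W_n\le2/q$ for all $n$.
\end{Lemma}

{\bf Proof:}
Measure lengths in units of $1/q$. Then $Y=X+1$, and teeth move left by $\rho$ between activations. Define the overlaps $B=X-L_n$ and $D=R_n-Y$, so that $W_n=1+B+D$. Put $\kappa=(1+\hi^2)/2$. We prove by induction on $n$ that
\begin{equation}\label{inv}
D\le C_1\eta,\qquad B\le C_2\sqrt\eta,\qquad W_n\ge\mu,
\end{equation}
where $C_1=2/(1-\kappa)$ and $C_2=(1+2\Gamma\sqrt{2C_1})/(1-\kappa)$. While (\ref{inv}) holds, $W_n\le2$ and only $X$ and $Y$ can cause rebounds.
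\\

{\em The overlaps.}
At a rebound of $Y$ we have $d=D\le C_1\eta$ and $\mu/2\le b\le2$. By Lemma \ref{edges}, $\Lambda\ge1-O(\eta)$. So $D$ is multiplied by at most $\kappa$, and $B$ grows by at most $2\Gamma\sqrt{2C_1\eta}$.

At a rebound of $X$ we have $b=B\le C_2\sqrt\eta$ and $\mu/2\le d\le2$. So $D$ decreases, by at most $2\Gamma\sqrt{2B}+B=O(\eta^{1/4})$. Hence $\Lambda=\eps_n^2d/d'\le\kappa$, and $B$ is multiplied by at most $\kappa$.

Between two activations of $Y$, the drift adds $\rho\le\eta$ to $D$. Between two activations of $X$, the drift reduces $B$, and $Y$ is active once. Each activation multiplies the positive part of the corresponding overlap by at most $\kappa$. Since initially $B,D\le\eta$, the first two bounds in (\ref{inv}) follow.
\\

{\em The length.}
Divide the sequence of rebounds into maximal runs made by one tooth. In a run of $X$ the overlap $B$ decays geometrically, and each rebound shortens the window by at most $2\Gamma\sqrt{2B}+2B$. So the whole run shortens it by $O(\eta^{1/4})$. If the run follows a rebound of $Y$, it starts with $B>0$ and $D>0$, hence with $W_n>1$. Otherwise it starts with $W_n=W_0\ge\mu'$. Thus $W_n\ge\mu'-O(\eta^{1/4})$ during every run of $X$, and at the start of every run of $Y$.

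A rebound leaves $Y$ inside the window, and the drift only increases $D$. So within a run of $Y$, each activation of $Y$ is a rebound. Number these rebounds $j=0,1,\dots$, and let $\psi_j$ be the position of $Y$ relative to the center of the window. Then $\psi_0\ge\mu'/2-O(\eta^{1/4})$, and (\ref{rec}) gives
\[
\psi_{j+1}=\psi_j+\gamma_ju_j-\rho,\qquad
u_{j+1}^2=\eps_j^2u_j^2+(\psi_{j+1}+\rho)^2-\psi_{j+1}^2\ge\lo^2u_j^2+2\rho\psi_{j+1}.
\]
Fix $j_0$ with $\lambda(1-\lo^{2j_0})\ge1$. For $j\le j_0$ we have $\psi_j\ge\psi_0-j_0\eta\ge\mu/2$. If $j\ge j_0$ and $\psi_i\ge\mu/2$ for all $i\le j$, then
\[
u_j^2\ge\mu\rho\,\frac{1-\lo^{2j}}{1-\lo^2},\qquad\mbox{so}\qquad \gamma_j^2u_j^2\ge\lambda\rho^2(1-\lo^{2j})\ge\rho^2 .
\]
Therefore $\psi_{j+1}\ge\psi_j$, and $\psi_j\ge\mu/2$ throughout the run. After rebound $j$ the window has length more than $2\psi_j\ge\mu$. $\Box$
\\

A trapped orbit keeps losing energy, and this forces it along the family of tori.

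\begin{Lemma}\label{creep}
Fix $0<\sigma'<\sigma<\sigma''<1$ and $\mu>0$, and let $q$ be large. Suppose that an orbit starts at the parameter $\sigma$, and satisfies $\mu/q\le W_n\le2/q$ until $\sigma_n$ first leaves $[\sigma',\sigma'']$. Then it comes within $O(q^{-2})$ of $T_{\sigma'}$.
\end{Lemma}

{\bf Proof:}
If $\sigma_n$ never left, $\delta$ would stay between two positive constants of order $q^{-2}$. This contradicts Theorem \ref{conv} and (\ref{contact}). Until it leaves, $\sigma_n$ changes by $O(q^{-2})$ per turn, and the energy is $E(T_{\sigma_n})+O(q^{-2})$. The energy cannot increase, so $\sigma_n$ leaves through $\sigma'$. $\Box$
\\

{\bf Proof of Theorem \ref{threshold}:}
Orbits with $\delta<0$ stay on their tori, so only $\delta\ge0$ matters. That set is forward invariant, and on it the energy attains its minimum only at $T_0$. So $T_0$ is stable. Now let $\sigma>0$ and $\hi=(1+\eps)/2$.

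For the first assertion take $\eta_0\le g_0$. In a neighborhood of $T_\sigma$ the hypotheses of Lemma \ref{contract} hold, and $\gamma_n\ge\gamma(\sigma)/2$. As long as an orbit stays in this neighborhood, the total variation of its amplitudes is at most
\begin{equation}\label{tv}
C\sum_nu_nr_n\le C'r_0^2\le C''\delta_0 .
\end{equation}
So an orbit that starts close enough to $T_\sigma$ never leaves, and $T_\sigma$ is stable. An initial incomplete turn changes the amplitudes by $O(\delta)$ only.

For the second assertion put $\lambda_1=\lambda^{1/3}$. Choose $0<\lo<\eps$ with $1-\lo^2\le\lambda_1(1-\eps^2)$. Apply Lemma \ref{trap} with $\lambda_1$ in place of $\lambda$, and with $\mu=1/\lambda_1$, $\mu'=1$ and $\Gamma=\sqrt M$. Take $\eta_0$ no larger than an $\eta$ that it allows. Its lower bound on $\gamma_n$ holds as soon as $\gamma_n^2\ge\lambda\rho(1-\eps^2)$.

Choose fractions $p/q>\alpha$ with $q\to\infty$ and $\rho\to\nu_+$. Since $\lambda\nu_+<g(\sigma)<M$, there is a fixed interval $[\sigma',\sigma'']$ around $\sigma$ on which the hypotheses on $\gamma_n$ and $\eps_n$ hold for large $q$. Start at the parameter $\sigma$, with the window equal to the gap between two consecutive teeth. This state is within $O(q^{-2})$ of $T_\sigma$. By Lemmas \ref{trap} and \ref{creep} its orbit comes within $O(q^{-2})$ of $T_{\sigma'}$. So $T_\sigma$ is unstable. $\Box$

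\begin{Cor}\label{dich}
The following statements hold, and so do their analogues for $\nu_-$ and $\sigma<0$.
\begin{enumerate}
\item If $\nu_+>0$, there is an interval $(0,\sigma^*)$ of stable tori. Each of them is the limit of an orbit with infinitely many rebounds, and each open subinterval attracts a nonempty open set of such orbits.
\item If $\nu_+=0$, every $T_\sigma$ with $0<\sigma\le1$ is unstable. More precisely, let $0<\zeta<1$. Arbitrarily close to $T_\sigma$ there are tori on which a fraction at least $1-\zeta$ of the points converge to grazing tori with parameter in $(-\zeta,\zeta)$.
\end{enumerate}
In particular, for almost every $\alpha$ the only stable grazing torus is $T_0$.
\end{Cor}

{\bf Proof:}
Let $\nu_+>0$, and let $T_\sigma$ satisfy the first condition of Theorem \ref{threshold}. Nearby orbits with $\delta>0$ have $r_n>0$ and $r_n\to0$, so they have infinitely many rebounds. By (\ref{tv}) their limiting parameter is $\sigma_\infty=\sigma_n+O(\delta_n)$, uniformly in $n$. Since $P$ is continuous, $\sigma_\infty$ is a continuous function of the initial state. Fix $\psi_0$ and a small $\delta_0>0$, and vary $\sigma_0$ across $\sigma$. The intermediate value theorem gives an orbit with $\sigma_\infty=\sigma$, and continuity gives the open sets.

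Let $\nu_+=0$. It suffices to treat $\sigma<1$, since $T_1$ is a limit of these tori. Choose $0<\sigma'<\sigma$ so small that $E(T_{2\sigma'})<1$, and that every grazing torus of energy at most $E(T_{2\sigma'})$ has parameter in $(-\zeta,\zeta)$. Choose any $\sigma''\in(\sigma,1)$. Take fractions $p/q>\alpha$ with $\rho\to0$, and the torus with parameter $\sigma$ and $W_0=\zeta/q$.

A fraction $1-\zeta$ of the points of this torus have no tooth in the window. For large $q$, Lemma \ref{trap} applies to them on $[\sigma',\sigma'']$, with $\lambda=2$, $\mu'=\zeta$ and $\mu=\zeta/2$. By Lemma \ref{creep} their energy falls below $E(T_{2\sigma'})$. Theorem \ref{conv} and (\ref{contact}) finish the proof. $\Box$
\\

The two sides of $T_0$ can behave differently. For $\alpha=\tan1=[1;1,1,3,1,5,1,7,\dots]$, the tori with small $\sigma>0$ are stable and all tori with $\sigma<0$ are unstable.

\subsection{Selection of the torus of least energy}

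Instability does not by itself prevent a torus from attracting many orbits. We now rule this out for generic $\alpha$.

\begin{Theo}\label{select}
For each $\eps\in(0,1)$ there is a residual set of $\alpha\in(1,\infty)$ with the following property. The initial conditions whose orbits have no reset and no CD segment, and converge to some $T_\sigma$ with $0<|\sigma|<1$, have Lebesgue measure zero. In particular, almost every orbit with $\delta(0)\ge0$ and $E(0)<1$ converges to $T_0$.
\end{Theo}

In the original units, almost every orbit that meets the stop with energy less than $ks^2$ has limiting energy
\[
\frac{k\,(k+2k_{12})}{2\,(k+k_{12})}\,s^2 .
\]
By Corollary \ref{dich}, this is false whenever $\nu_+$ or $\nu_-$ is positive.

The proof follows the familiar Baire category scheme of perturbing from rational frequencies. Fix an integer $M\ge3$, and let $A=[1+1/M,M]$. Let $K$ be the set of states at the start of a turn with $1/M\le\sigma\le1-1/M$ and $0\le\delta\le\delta^*$. Take $\delta^*>0$ so small that, for all $\alpha\in A$, Proposition \ref{normal} applies on $K$ and $\delta^*<\til-1$. We also require that $0<\lo\le\eps_n\le\hi<1$, and that $\gamma_n$ lies between two positive constants.

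In the coordinates $(\sigma,\delta,\psi)$ the set $K$ does not depend on $\alpha$. We write $|\cdot|$ for Lebesgue measure in these coordinates, which is comparable to $m$. Let $S_\alpha$ be the set of points whose iterates under $P$ all lie in $K$.

\begin{Lemma}\label{null}
Let $\alpha=p/q\in A$. The points of $S_\alpha$ with $r_n\to0$ form a null set.
\end{Lemma}

{\bf Proof:}
We may assume $r_0>0$, so that there are infinitely many rebounds. The teeth are at rest, and eventually the window is shorter than $1/q$. A rebound leaves its tooth inside the window. So from some turn $n_0$ on, all rebounds are made by one tooth, once every $q$ turns.

Number these rebounds by $j$. Then $u_{j+1}=\eps_ju_j$ and $\psi_{j+1}=\psi_j+\gamma_ju_j$. Since $\psi_j\to0$ and $\eps_j\le\hi$, we get $|\psi_j|\le Cu_j$, and hence $r_j\le C'u_j$. It follows that $\eps_j-\eps=O(r_j^2)$ is summable. Therefore $r_j\le M'\eps^j$ for some integer $M'$.

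Fix $n_0$ and $M'$. After at most $n_0+j$ rebounds, the iterate $P^{n_0+jq}$ takes all these points into the set $\{|\psi|\le r\le M'\eps^j\}$. As $\delta$ is comparable to $r^2$, that set has measure $O(\eps^{3j})$. By Proposition \ref{normal}, the initial points have measure $O(\eps^{3j}\eps^{-2(n_0+j)})$, which tends to zero. Take the union over $n_0$ and $M'$. $\Box$

\begin{Lemma}\label{small}
Let $p/q$ be a reduced fraction in the interior of $A$, with $q\ge3$. Then $|S_\alpha|\to0$ as $\alpha$ increases to $p/q$ through irrational values.
\end{Lemma}

{\bf Proof:}
By dominated convergence, it suffices to show that almost every ${\bf x}\in K$ lies outside $S_\alpha$ for all such $\alpha$ close to $p/q$. If ${\bf x}\notin S_{p/q}$, this follows from the continuity of $P$.

By Lemma \ref{null} we may therefore assume that ${\bf x}\in S_{p/q}$, and that for $\alpha=p/q$ its orbit has $W_n>\mu'/q$ infinitely often, for some $\mu'\in(0,1]$. Take $\eta<\mu'$ allowed by Lemma \ref{trap}, with $\lambda=2$ and $\mu=\mu'/2$.

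The energy losses are summable, so $u_n\to0$. Hence the window changes by $o(1)$ over the $q$ turns that follow turn $n$, and in those turns every tooth is active. For large $n$, no tooth in $J_n$ can then be at distance $\eta/(2q)$ or more from both ends, since it would cause a rebound with $u$ bounded below. So there is a turn $n$ at which $W_n>\mu'/q$ and
\[
J_n\subset[X-\eta/(2q),\ Y+\eta/(2q)]
\]
for two consecutive teeth.

Now let $\alpha<p/q$ be irrational and close to $p/q$, and suppose that ${\bf x}\in S_\alpha$. By continuity, its window at turn $n$ satisfies the initial hypotheses of Lemma \ref{trap}. The other hypotheses hold because $\rho$ is small. So $\delta$ stays between a positive constant and $\delta^*$ forever. This contradicts Theorem \ref{conv} and (\ref{contact}). $\Box$
\\

{\bf Proof of Theorem \ref{select}:}
The set $\{(\alpha,{\bf x}):{\bf x}\in S_\alpha\}$ is closed, so $|S_\alpha|$ is upper semicontinuous in $\alpha$. For each integer $i\ge1$, the set $\{\alpha\in A:|S_\alpha|\ge1/i\}$ is therefore closed. By Lemma \ref{small} it contains no interval. Remove these nowhere dense sets for all $i$ and $M$. Remove also their analogues for $\sigma<0$, which are treated by approaching $p/q$ from above, and remove the rationals. What remains is residual.

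Let $\alpha$ belong to it. Apart from the grazing tori themselves, which are null, an orbit that converges to $T_\sigma$ with $0<|\sigma|<1$ eventually enters one of countably many null sets $S_\alpha$. If it has no reset and no CD segment, it does so after finitely many rebounds. Preimages of null sets under COD and under rebounds are null. This proves the first assertion.

If $E(0)<1$, then (\ref{contact}) excludes resets, CD segments and hybrid periodic limits. The tori $T_{\pm1}$ have energy at least $1$ and are excluded as well. By Theorem \ref{conv}, the only limit left for almost every orbit is $T_0$. $\Box$

\section{Conclusions}

For an irrational frequency ratio, every orbit that meets the stop converges to one grazing torus or to one hybrid periodic orbit. When the ratio exceeds two, an open set of orbits approaches a hybrid periodic orbit through infinitely many resets. The choice among the grazing tori depends on the arithmetic of the ratio. Bounded partial quotients of one parity give an interval of stable tori on one side of the torus of least energy. Unbounded ones make every torus on that side unstable. For a residual set of ratios, almost every orbit that meets the stop with energy below $ks^2$ converges to the torus of least energy.

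Three questions remain open. We do not know whether Theorem \ref{select} holds for almost every $\alpha$; for such $\alpha$ we have proved only the weaker statement in Corollary \ref{dich}. At energies of $ks^2$ and above, Theorem \ref{select} leaves out orbits with resets, and does not exclude the two normal modes $T_{\pm1}$ as limits. Finally, the threshold in Theorem \ref{threshold} is exact only in the limit of small $\nu$.

\begin{thebibliography}{99}

\bibitem{Ballard} P. Ballard. The dynamics of discrete mechanical systems with perfect unilateral constraints. {\em Arch. Ration. Mech. Anal.} 154 (2000), 199--274.

\bibitem{Budd} C. Budd and F. Dux. Chattering and related behaviour in impact oscillators. {\em Phil. Trans. R. Soc. Lond. A} 347 (1994), 365--389.

\bibitem{Chill} D. R. J. Chillingworth. Dynamics of an impact oscillator near a degenerate graze. {\em Nonlinearity} 23 (2010). arXiv:1005.3286.

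\bibitem{DPN} H. Dankowicz, P. Piiroinen and A. B. Nordmark. Low-velocity impacts of quasiperiodic oscillations. {\em Chaos Solitons Fractals} 14 (2002), 241--255.

\bibitem{Khinchin} A. Ya. Khinchin. {\em Continued Fractions}. University of Chicago Press, 1964.

\bibitem{LeThi} H. Le Thi, S. Junca and M. Legrand. Periodic solutions of a two-degree-of-freedom autonomous vibro-impact oscillator with sticking phases. {\em Nonlinear Anal. Hybrid Syst.} 28 (2018), 54--74.

\bibitem{Nordmark} A. B. Nordmark. Non-periodic motion caused by grazing incidence in an impact oscillator. {\em J. Sound Vib.} 145 (1991), 279--297.

\bibitem{NP} A. B. Nordmark and P. T. Piiroinen. Simulation and stability analysis of impacting systems with complete chattering. {\em Nonlinear Dynam.} 58 (2009), 85--106.

\bibitem{OrAmes} Y. Or and A. D. Ames. Existence of periodic orbits with Zeno behavior in completed Lagrangian hybrid systems. In {\em Hybrid Systems: Computation and Control}, Springer, 2009.

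\bibitem{Pnueli} M. Pnueli and V. Rom-Kedar. Near tangent dynamics in a class of Hamiltonian impact systems. {\em SIAM J. Appl. Dyn. Syst.} 21 (2022). arXiv:2110.11637.

\bibitem{Thorin} A. Thorin, P. Delezoide and M. Legrand. Periodic solutions of $n$-dof autonomous vibro-impact oscillators with one lasting contact phase. {\em Nonlinear Dynam.} 90 (2017).

\bibitem{Thota} P. Thota and H. Dankowicz. Analysis of grazing bifurcations of quasiperiodic system attractors. {\em Physica D} 220 (2006), 163--174.

\bibitem{VMM} A. X. C. N. Valente, N. H. McClamroch and I. Mezi\'{c}. Hybrid dynamics of two coupled oscillators that can impact a fixed stop. {\em Int. J. Non-Linear Mech.} 38 (2003), 677--689.

\end{thebibliography}

\end{document}
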